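\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\D}{\mathcal D}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Heights in Minimal-Crossing Diagrams]{Heights in Minimal-Crossing Diagrams of Generalized Knotoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams et al.\ proved that if two poles of a generalized knotoid on the sphere have height zero, then every minimal-crossing diagram realizes that height. They asked whether this persists in higher genus, whether it persists for positive heights, and whether some diagram realizes all heights at once. We answer these three questions. On every closed orientable surface, and for knotoidal graphs as well, height zero implies the sharp inequality $c(\D)\ge c(\kappa)+h_\D(A,B)$ for all diagrams $\D$. In contrast, minimal-crossing diagrams can fail to realize any given height $h\ge4$, by an amount growing linearly in $h$. They also fail for Turaev's spherical knotoids, at every height $h\ge29$. Finally, we construct a generalized knotoid with no diagram realizing all of its heights.
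\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A knotoid, as defined by Turaev \cite{Turaev}, is a knot diagram with two loose ends, which strands are not allowed to pass over or under. Its height is the least number of strands that separate the two ends in any of its diagrams. Turaev conjectured that a knotoid of height zero has its ends in the same region in every minimal-crossing diagram, and G\"ug\"umc\"u and Kauffman proved this in \cite{GK}. Adams et al.\ \cite{Adams} introduced generalized knotoids, which may have many poles and constituents, and extended the theorem to any pair of poles of a generalized knotoid on the sphere. At the end of Section 3 of \cite{Adams} they ask whether the theorem holds on other surfaces, whether it holds for positive heights, and whether every generalized knotoid has a diagram realizing all of its heights.

We answer the first question affirmatively, in a stronger form. If poles $A,B$ of a generalized knotoid or knotoidal graph $\kappa$ on any closed orientable surface have height zero, then every diagram $\D$ satisfies
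\[c(\D)\ge c(\kappa)+h_\D(A,B),\]
where $c$ denotes crossing number. The inequality is sharp, and it appears to be new even for knotoids on the sphere. The closest earlier results, besides \cite{GK} and \cite{Adams}, are the theorem of Boden and Rushworth \cite{BR} that minimal-crossing virtual link diagrams have minimal genus, and a lemma of Malyutin \cite[Lemma 1]{Malyutin} on minimal-crossing diagrams of wrapping number two in the annulus.

We answer the other two questions negatively. For each $h\ge4$ we give a generalized knotoid of height $h$ with a minimal-crossing diagram of larger height. For $h\ge6$, \emph{all} minimal-crossing diagrams of our example have larger height. For each $h\ge29$ the same happens for an ordinary spherical knotoid. Korablev and Tarkaev \cite{KT}, who proved that the crossing number of a knotoid is at least twice its height, remark that the two minima may be attained on different diagrams. We know of no earlier example in which they cannot be attained on the same one. For generalized knotoids, the heights $1$, $2$ and $3$ remain undecided.

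\subsection{Organization}
Section \ref{prelim} fixes terminology. In Section \ref{zero}, we prove the inequality above. In Section \ref{positive}, we introduce a tangle in which crossing number and height compete, and use it to treat generalized knotoids and knotoidal graphs of positive height. In Section \ref{spherical}, we build the same tangle into a spherical knotoid. In Section \ref{simultaneous}, we show that heights cannot always be realized simultaneously, and we list some open questions.

\section{Generalized Knotoids and Height}\label{prelim}

We recall what we need from \cite{Adams}. Let $\Sigma$ be a closed connected oriented surface. A \emph{diagram} $\D$ is a generic immersion in $\Sigma$ of the disjoint union of a finite graph and finitely many circles, with over/under data at the crossings. Each vertex is either a \emph{pole} or a \emph{spatial vertex}, and poles may be isolated. The edges and circles are the \emph{constituents}. We keep poles and constituents labeled.

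A \emph{move} is a Reidemeister move, a slide of a strand over or under a spatial vertex, or a twist of two adjacent edges at a spatial vertex, performed in a disk containing no poles. A \emph{knotoidal graph} is a class of diagrams under moves and ambient isotopy. It is a \emph{generalized knotoid} if it has no spatial vertices, and it is \emph{classical} if $\Sigma=S^2$. A \emph{spherical knotoid} is a classical generalized knotoid consisting of one oriented edge joining two poles, the \emph{leg} and the \emph{head}.

A move conjugated by a homeomorphism is again a move, so all the isotopies in an equivalence can be postponed to the end. When we compare two equivalent diagrams, we therefore assume that they are related by moves alone. They then agree near the poles.

We write $c(\D)$ for the number of crossings of $\D$, and $c(\kappa)$ for its minimum over the diagrams of $\kappa$. A \emph{shortcut} between distinct poles $A$ and $B$ is an embedded arc from $A$ to $B$ whose interior is transverse to $\D$ and avoids all crossings and vertices. The least number of points in which the interior of a shortcut meets $\D$ is $h_\D(A,B)$. The \emph{height} $h_\kappa(A,B)$ is the minimum of $h_\D(A,B)$ over the diagrams of $\kappa$, and a diagram attaining it \emph{realizes the height}. For spherical knotoids we write $h(\D)$ and $h(k)$.

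The components of $\Sigma\setminus\D$ are the \emph{regions}. The diagram cuts a small punctured disk around a pole into pieces, which we call \emph{corners}. An isolated pole has one corner. For corners $a$ and $b$, let $d_\D(a,b)$ be the least number of times that a generic path from $a$ to $b$ meets $\D$. Thus $h_\D(A,B)$ is the minimum of $d_\D(a,b)$ over the corners $a$ at $A$ and $b$ at $B$.

For distinct oriented constituents $e,f$ of a generalized knotoid, half the sum of the signs of the crossings between them is an invariant $\lk(e,f)$. The \emph{excess} of the pair $\{e,f\}$ in $\D$ is the number of these crossings minus $2|\lk(e,f)|$. It is even and nonnegative. The excess of $\D$ is $c(\D)-\sum_{\{e,f\}}2|\lk(e,f)|$. It is at least the sum of the excesses of the pairs, and the minimal-crossing diagrams are those of least excess.

All of our upper bounds on heights come from the following observation.

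\begin{lemma}\label{layers}
Let $\Delta$ be a disk containing no poles, in which $\D$ is the union of two tangle diagrams $T_1$ and $T_2$, with $T_1$ passing over $T_2$ wherever they cross. Let $\alpha_1,\alpha_2$ be properly embedded arcs in $\Delta$ with the same endpoints, where $\alpha_i$ meets $T_i$ in $m_i$ points. Then $\D$ is equivalent to a diagram that agrees with $\D$ outside $\Delta$ and meets $\alpha_1$ in $m_1+m_2$ points.
\end{lemma}

\begin{proof}
Realize $T_1$ in the upper half of $\Delta\times[0,1]$ and $T_2$ in the lower half. There is an isotopy of $\Delta$, fixed on the boundary, carrying $\alpha_2$ to $\alpha_1$. Apply it to $T_2$ alone.
\end{proof}

\section{Height Zero on Arbitrary Surfaces}\label{zero}

The result that we strengthen in this section is the following.

\begin{theorem}[\cite{Adams}, Section 3]\label{old}
If $A$ and $B$ are poles of a classical generalized knotoid $\kappa$ with $h_\kappa(A,B)=0$, then $h_\D(A,B)=0$ for every minimal-crossing diagram $\D$ of $\kappa$.
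\end{theorem}

The proof in \cite{Adams} removes crossings by lifting to a branched double cover. This idea comes from Manturov's parity projection \cite{Manturov} and its topological form in \cite{BR}. The sphere is needed there because it is its own branched double cover. We use instead an infinite cover that always embeds in $\Sigma$, and we count the crossings that are removed.

\begin{theorem}\label{main}
Let $\kappa$ be a knotoidal graph on a closed orientable surface $\Sigma$. Let $a$ and $b$ be corners that lie in the same region of some diagram of $\kappa$. Then every diagram $\D$ of $\kappa$ satisfies
\[c(\D)\ge c(\kappa)+d_\D(a,b).\]
\end{theorem}

\begin{proof}
Let $\D_0\to\dots\to\D_m=\D$ be a sequence of moves, where $a$ and $b$ lie in the same region of $\D_0$. Represent $a$ and $b$ by distinct points so close to their poles that they lie outside the disks of all the moves. Join them by an embedded arc $\beta$ disjoint from $\D_0$, and let $N$ be a closed disk neighborhood of $\beta$ that is also disjoint from $\D_0$. Put
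\[S=\Sigma\setminus\operatorname{int}N,\qquad X=\Sigma\setminus\{a,b\}.\]
Since $X\simeq S\vee S^1$, the group $\pi_1(S)$ is a subgroup of $\pi_1(X)$. Let $p\colon\tilde X\to X$ be the corresponding cover. The surface $S$ lifts homeomorphically to a subsurface $\tilde S$ whose inclusion in $\tilde X$ is a homotopy equivalence. The rest of $\tilde X$ is therefore a half-open annulus attached along the circle $\partial\tilde S$. Hence $p|_{\tilde S}$ extends to an orientation-preserving embedding $\iota\colon\tilde X\to\Sigma$.

Lift $\D_0$ to a diagram $\tilde\D_0$ in $\tilde S$. Each move is a homotopy of the underlying immersion, supported in a disk in $X$. By homotopy lifting we obtain diagrams $\tilde\D_1,\dots,\tilde\D_m$ in $\tilde X$, with crossing data inherited from below. Call a crossing of $\D$ \emph{mixed} if its two strands lift to different sheets. The crossings of $\tilde\D_m$ correspond to the crossings of $\D$ that are not mixed.

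\begin{claim}\label{fewmixed}
The diagram $\D$ has at most $c(\D)-c(\kappa)$ mixed crossings.
\end{claim}

\begin{proof}
The preimage of the disk of a move is a disjoint union of disks. Each strand of the move lifts to one of them, and a spatial vertex lifts together with its incident strands. In each of these disks we see either the whole move or, if some strands are absent, an isotopy. Therefore $\iota(\tilde\D_m)$ is equivalent to $\iota(\tilde\D_0)=\D_0$, and so it has at least $c(\kappa)$ crossings.
\end{proof}

Let $n=d_\D(a,b)$.

\begin{claim}\label{manymixed}
The diagram $\D$ has at least $n$ mixed crossings.
\end{claim}

\begin{proof}
View $\D$ as a graph whose vertices are the poles, spatial vertices and crossings, with an extra vertex on any loop that has none. Perturb $\beta$ inside $N$ so that it is transverse to this graph. Algebraic intersection with $\beta$ vanishes on $\pi_1(S)$. Hence there is an integer-valued function on $\tilde X\setminus p^{-1}(\beta)$, which we call the \emph{level}, whose change along any path $\gamma$ equals $p(\gamma)\cdot\beta$. Give each half-edge of $\D$ the level of the point to which its end lifts. At a vertex other than a mixed crossing, all half-edges have the same level. At a mixed crossing, opposite half-edges have the same level.

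For a region $U$, let $\varphi(U)$ be the least number of edges crossed by a generic path from $a$ to $U$. For $0\le r<n$, let $z_r$ be the integral $1$-cycle in $\D$ that bounds the sum of the regions with $\varphi\le r$. This sum contains $a$ and not $b$. So, orienting $\beta$ suitably, we have $z_r\cdot\beta=1$ for every $r$.

The intersection number of an edge with $\beta$ is the difference of the levels at its ends. Regrouping by vertices gives
\[1=z_r\cdot\beta=\sum_x\theta_r(x),\]
where $\theta_r(x)$ is the sum, over the half-edges at $x$, of the level times the flow of $z_r$ into $x$. Since $z_r$ is a cycle, $\theta_r(x)=0$ unless $x$ is a mixed crossing. If $x$ is mixed and $U_1,\dots,U_4$ are the regions around it in order, then
\[\theta_r(x)=\delta(x)\,(\chi_1-\chi_2+\chi_3-\chi_4).\]
Here $\chi_i$ is $1$ if $\varphi(U_i)\le r$ and $0$ otherwise, and $\delta(x)$ is the difference of the two levels at $x$, which does not depend on $r$.

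Consider the vector $\theta(x)=(\theta_0(x),\dots,\theta_{n-1}(x))$. Let $e_0,\dots,e_{n-1}$ be the standard basis, and put $e_r=0$ for $r\ge n$. The values of $\varphi$ on adjacent regions differ by at most one. So either the four values at $x$ lie in some set $\{r,r+1\}$, or they are $r,r+1,r+2,r+1$ in cyclic order. In the first case $\theta(x)$ is a multiple of $e_r$, and in the second it is a multiple of $e_r-e_{r+1}$.

Form a graph on $\{0,\dots,n-1\}$ with one edge for each vector $\theta(x)$ that has two nonzero entries, joining those two indices. Let $K$ be a component of this graph. The sum of the coordinates in $K$ is nonzero on $\sum_x\theta(x)=(1,\dots,1)$, but it vanishes on every vector with two nonzero entries. Thus some $\theta(x)$ has a single nonzero entry, which lies in $K$. Since $K$ also has at least $|K|-1$ edges, it accounts for at least $|K|$ mixed crossings. Summing over the components proves the claim.
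\end{proof}

The theorem follows from Claims \ref{fewmixed} and \ref{manymixed}.
\end{proof}

\begin{corollary}\label{maincor}
Let $A$ and $B$ be distinct poles of a knotoidal graph $\kappa$ on a closed orientable surface, with $h_\kappa(A,B)=0$. Then $c(\D)\ge c(\kappa)+h_\D(A,B)$ for every diagram $\D$. In particular, every minimal-crossing diagram realizes the height between $A$ and $B$.
\end{corollary}

\begin{proof}
Some corner $a$ at $A$ and some corner $b$ at $B$ share a region in a diagram realizing the height, and $d_\D(a,b)\ge h_\D(A,B)$.
\end{proof}

\begin{example}
Take two isolated poles $A,B$ on $S^2$ and $m$ small disjoint circles, so that $c(\kappa)=h_\kappa(A,B)=0$. Stretch each circle around $A$ until its two tips overlap in a Type II move, using disjoint concentric annuli for the different circles. The resulting diagram has $c(\D)=h_\D(A,B)=2m$. Thus Corollary \ref{maincor} is sharp.
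\end{example}

\section{Positive Height for Generalized Knotoids}\label{positive}

We now show that Theorem \ref{old} does not extend to arbitrary heights.

\begin{theorem}\label{counter}
For every $h\ge4$ there is a classical generalized knotoid $\kappa$ with three poles $A,B,Z$ such that $h_\kappa(A,B)=h$ and some minimal-crossing diagram does not realize this height. If $h\ge6$, then $\kappa$ can be chosen so that every minimal-crossing diagram $\D$ satisfies
\[h_\D(A,B)\ge h+\max\{2,\lfloor h/8\rfloor\}.\]
\end{theorem}

\subsection{The basic tangle}\label{tangle}
In the rectangle $\Delta=[-4,4]\times[-3,6]$, consider the oriented polygonal arcs with the following vertices:
\begin{align*}
H&\colon\ (-4,1),\ (-1,1),\ (1,-1),\ (4,-1),\\
H'&\colon\ (-4,-1),\ (-1,-1),\ (1,1),\ (4,1),\\
L&\colon\ (-4,2),\ (2,2),\ (2,0),\ (3,0),\ (3,3),\ (-4,3),\\
R&\colon\ (4,4),\ (-2,4),\ (-2,0),\ (-3,0),\ (-3,5),\ (4,5).
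\end{align*}
Let $H$ pass over $H'$, which gives a positive crossing. Let $R$ pass over $L$ at all four of their crossings, so that two are positive and two are negative. Make the two crossings of $L$ with $H'$ and the two crossings of $R$ with $H$ positive. We call this tangle $T$. See Figure \ref{figT}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.55,s/.style={preaction={draw,-,white,line width=5pt},thick}]
\draw[s,->] (-4,-1)--(-1,-1)--(1,1)--(4,1);
\draw[s,->] (-4,2)--(2,2)--(2,0)--(3,0)--(3,3)--(-4,3);
\draw[s,->] (-4,1)--(-1,1)--(1,-1)--(4,-1);
\draw[s,->] (4,4)--(-2,4)--(-2,0)--(-3,0)--(-3,5)--(4,5);
\draw[s] (2.6,1)--(3.4,1);
\draw[s] (-3.4,1)--(-2.6,1);
\draw[dashed] (-4,-3) rectangle (4,6);
\node[left] at (-4,-1) {$H'$};
\node[left] at (-4,1) {$H$};
\node[left] at (-4,2.5) {$L$};
\node[right] at (4,4.5) {$R$};
\node[right] at (4,1) {$H'$};
\node[right] at (4,-1) {$H$};
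\end{tikzpicture}
\caption{The tangle $T$. The layer $H\cup R$ lies over the layer $H'\cup L$.}
\label{figT}
\end{figure}

An arc from the top of $\Delta$ to the bottom that runs close to the left side meets the upper layer $H\cup R$ just once. One that runs close to the right side meets the lower layer $H'\cup L$ just once. By Lemma \ref{layers}, the arcs $L$ and $R$ can be pulled apart. The next lemma shows that this creates crossings elsewhere.

\begin{lemma}\label{four}
Let $H,H',L,R$ be generically immersed arcs in $\Delta$ with the same endpoints as in $T$. Suppose that $L$ crosses $H'$ at least twice, $R$ crosses $H$ at least twice, $L\cap H=R\cap H'=\emptyset$, and $H\cap H'$ is a single point $x$. Then $L$ and $R$ cross at least four times.
\end{lemma}

\begin{proof}
Let $L_0$ be a subarc of $L$ running from one of its endpoints to its first crossing with $H'$. Continue $L_0$ along $H'$, in the direction away from $x$, until reaching $\partial\Delta$. The resulting path misses $H$. If it ended at the left end of $H'$, it would separate the two ends of $H$. So it ends at the right end of $H'$.

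In the same way, a subarc $R_0$ of $R$, from an endpoint to the first crossing with $H$, continues along $H\setminus\{x\}$ to the left end of $H$. The ends of these two paths alternate around $\partial\Delta$, so the paths meet. By the hypotheses they can meet only in $L_0\cap R_0$. There are two non-overlapping choices for each of $L_0$ and $R_0$, which gives four crossings.
\end{proof}

\subsection{Closing up the tangle}\label{closing}
Given a tangle in a disk $\Delta\subset S^2$, we \emph{close it up} by joining its endpoints by disjoint arcs to a single pole $Z$ in the complementary disk. These arcs cut the complementary disk into sectors, each containing one corner of $Z$. When $\Delta$ is the rectangle above, we also place isolated poles $A$ and $B$ in the sectors that border its top and its bottom. We write $z_A$ and $z_B$ for the corners of $Z$ in these two sectors.

\begin{proof}[Proof of Theorem \ref{counter}]
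Let $w=\lfloor h/2\rfloor$ and $w'=h-w$. Let $n=1$ if $h<16$, and $n=\lfloor h/8\rfloor$ otherwise. Replace the arcs of $T$ by parallel copies
\[H_1,\dots,H_w,\qquad H'_1,\dots,H'_{w'},\qquad L_1,\dots,L_n,\qquad R_1,\dots,R_n,\]
and close up. Call the resulting diagram $\D_*$ and its generalized knotoid $\kappa$. The only pairs with nonzero excess in $\D_*$ are the pairs $\{L_s,R_t\}$, so $\D_*$ has excess $4n^2$.

Each constituent is a closed curve through $Z$, and moves preserve its class in $H_1(S^2\setminus\{A,B\};\mathbb Z/2)$. Hence in any diagram a shortcut from $A$ to $B$ meets each $H_i$ and $H'_j$ an odd number of times, and each $L_s$ and $R_s$ an even number of times. Together with Lemma \ref{layers}, this gives $h_\kappa(A,B)=h$.

Deleting a small disk around $Z$ turns any diagram of $\kappa$ into a tangle diagram, with its endpoints in the same cyclic order as in $\D_*$. We have
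\[\lk(L_s,H'_j)=\lk(R_s,H_i)=1,\quad \lk(L_s,H_i)=\lk(R_s,H'_j)=0,\quad \lk(H_i,H'_j)=\tfrac12.\]
So Lemma \ref{four} shows the following, for every diagram of $\kappa$ and all $s,t,i,j$.
\begin{itemize}
\item[($*$)] If $L_s$ and $R_t$ cross fewer than four times, then one of the pairs $\{L_s,H_i\}$, $\{R_t,H'_j\}$, $\{H_i,H'_j\}$ has excess at least $2$.
\end{itemize}

\begin{claim}\label{separate}
Let $\alpha$ be a shortcut from $A$ to $B$ in a minimal-crossing diagram $\D$ of $\kappa$. If $L_s$ and $R_t$ both miss $\alpha$, then they do not cross.
\end{claim}

\begin{proof}
In $\D_*$, the pole $A$ shares a region with $z_A$, and $B$ shares a region with $z_B$. By Theorem \ref{main}, the same is true in $\D$. So $\alpha$ extends to a path from $z_A$ to $z_B$ that still misses $L_s$ and $R_t$. In the tangle diagram, this path separates the ends of $L_s$ from those of $R_t$.
\end{proof}

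Suppose first that $h\in\{4,5\}$, so that $w=2$ and $n=1$. Applying ($*$) with $(i,j)=(1,1)$ and $(2,2)$ shows that every diagram has excess at least $4$. Hence $\D_*$ is a minimal-crossing diagram. Since $L_1$ and $R_1$ cross in $\D_*$, Claim \ref{separate} shows that every shortcut meets one of them. Thus $h_{\D_*}(A,B)\ge h+2$.

Now let $h\ge6$. Let $\D$ be any minimal-crossing diagram, and let $\alpha$ be a shortcut attaining $h_\D(A,B)$. Let $m$ be the largest number such that $\alpha$ misses $m$ of the $L_s$ and also $m$ of the $R_s$. Then
\[h_\D(A,B)\ge h+2(n-m).\]
Renumber so that $\alpha$ misses $L_s$ and $R_s$ for $s\le m$. By Claim \ref{separate}, we may apply ($*$) with
\[1\le s=t\le m,\qquad 1\le i\le w,\qquad j\equiv i+s\pmod{w'}.\]
Since $m\le w\le w'$, any two of $s,i,j$ determine the third, so no pair of constituents occurs in two of these $mw$ applications. Comparing excesses with $\D_*$ gives $2mw\le4n^2$.

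If $h<16$, then $n=1$ and $w\ge3$, so $m=0$ and $h_\D(A,B)\ge h+2$. If $h\ge16$, then $w\ge4n$, so $m\le n/2$ and $h_\D(A,B)\ge h+n$.
\end{proof}

With spatial vertices, the failure begins earlier.

\begin{proposition}\label{graphs}
For every $h\ge2$ there is a classical knotoidal graph with $h_\kappa(A,B)=h$ that has a minimal-crossing diagram not realizing this height.
\end{proposition}

\begin{proof}
In $T$, stop $L$ at $(2,1)$ and attach it to $H'$ at a spatial vertex. Likewise stop $R$ at $(-2,1)$ and attach it to $H$. Add $h-2$ horizontal strands near the bottom of $\Delta$, and close up. The resulting diagram $\D_*$ has two crossings, and as before $h_\kappa(A,B)=h$.

The ends of the tripods $H\cup R$ and $H'\cup L$ alternate around $Z$. In any diagram, therefore, any two legs of the first tripod form a path that crosses the second. So at least two legs contain crossings, and $\D_*$ is a minimal-crossing diagram.

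A shortcut meeting $\D_*$ only $h$ times would miss $L\cup R$, and so would its extension to a path from $z_A$ to $z_B$. This is impossible, because $L\cup R$ is connected and joins the left side of $\Delta$ to the right.
\end{proof}

\section{Positive Height for Spherical Knotoids}\label{spherical}

The examples above have many constituents. We now show that one is enough, so that the theorem of G\"ug\"umc\"u and Kauffman does not extend to arbitrary heights even in Turaev's original setting.

\begin{theorem}\label{knotoid}
For every $h\ge29$ there is a spherical knotoid $k$ with $h(k)=h$ such that $h(\D)>h$ for every minimal-crossing diagram $\D$ of $k$.
\end{theorem}

The lifts of $k$ to the infinite cyclic cover will play the part of the constituents, and triple linking numbers will replace Lemma \ref{four}. Cyclic covers of knotoids are also used in \cite{Linov}.

\subsection{Lifts and triple linking}
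Let $\D$ be a spherical knotoid diagram. We draw the infinite cyclic cover of the complement of its two poles as a horizontal strip, on which a generator $\tau$ of the deck group acts by translation to the right. The constituent lifts to oriented arcs $k_n=\tau^nk_0$, for $n\in\mathbb Z$.

If a crossing of $\D$ is visited at times $t<t'$, its \emph{index} is the integer $d$ with $k_0(t')=k_d(t)$, and its \emph{difference} is $|d|$. A Type I move creates a crossing of index $0$, a Type II move creates two crossings of equal index and opposite sign, and a Type III move preserves indices. So for $d\ne0$, the sum of the signs of the crossings of index $d$ is an invariant. These sums are coefficients of the index polynomial of \cite{KIL}.

For $a\ne b$, let $a/b$ denote the set of crossings at which $k_a$ passes over $k_b$. The sum $\ell(a,b)$ of their signs is also an invariant. The set $a/b\cup b/a$ projects bijectively onto the set of crossings of $\D$ of difference $|a-b|$.

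The next lemma is a special case of the relation between indices and shortcuts described in \cite{Linov}.

\begin{lemma}\label{cut}
If $\D$ has a crossing of index $h>0$, then $h(\D)\ge h$. If $h(\D)=h$, then some shortcut has a lift $\alpha_0$ that each of $k_1,\dots,k_h$ crosses exactly once, from left to right, with $k_0$ entirely to its left and $k_{h+1}$ entirely to its right.
\end{lemma}

\begin{proof}
The loop of $\D$ at the given crossing has algebraic intersection number $h$ with every shortcut. If a shortcut meets $\D$ only $h$ times, then all of these intersections are positive. So each $k_n$ crosses exactly $h$ consecutive lifts of the shortcut, once each and from left to right. Take $\alpha_0$ to be the last lift crossed by $k_1$.
\end{proof}

For a point $q$ of $k_b$, let $\lambda_a(q)$ be the sum of the signs of the crossings in $a/b$ that precede $q$ along $k_b$. Define $\bar\lambda_a(q)$ in the same way using $b/a$. If a crossing $c$ involves $k_b$, write $c_b$ for the corresponding point of $k_b$. For distinct integers $x,y,z$, put
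\begin{align*}
\mu(x,y,z)&=\sum_{c\in y/z}\sgn(c)\bigl(\lambda_x(c_z)-\lambda_x(c_y)\bigr)+\sum_{c\in x/z}\sgn(c)\,\lambda_y(c_x),\\
\bar\mu(x,y,z)&=\sum_{c\in z/y}\sgn(c)\bigl(\bar\lambda_x(c_z)-\bar\lambda_x(c_y)\bigr)+\sum_{c\in z/x}\sgn(c)\,\bar\lambda_y(c_x).
\end{align*}
These are Gauss diagram formulas for Milnor's triple linking number; see \cite{KP}. We include a proof of the one property that we use.

\begin{lemma}\label{milnor}
The numbers $\mu(x,y,z)$ and $\bar\mu(x,y,z)$ are invariants of the knotoid.
\end{lemma}

\begin{proof}
Since $\bar\mu$ is $\mu$ of the diagram with all crossings switched, we need only treat $\mu$. A move on $\D$ lifts to moves in disjoint disks, finitely many of which meet $k_x\cup k_y\cup k_z$. When $\mu$ is expanded, each term is a product of the signs of two crossings that together involve all three lifts. A Type I move changes no term, and the terms created by a Type II move cancel in pairs.

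A Type III move affects only the terms that have both crossings in the move. Such terms exist only when the bottom strand lies in $k_z$ and the other two lie in $k_x$ and $k_y$. Reversing one of the three strands negates the change in each of these terms, and reflecting the picture preserves it. So we may assume that the move is the braid relation with three positive crossings. It then reverses the sequence top/middle, top/bottom, middle/bottom. If $k_x$ is on top, the terms contribute $1-1$ before the move and $0$ after it. If $k_y$ is on top, they contribute $1$ to the second sum before the move and $1$ to the first sum after it.
\end{proof}

\subsection{The construction}
Fix $h\ge29$, let $M$ be a large integer, and put
\[I=\{3,5,7\},\qquad J=\{16,18,22\},\qquad \Lambda=\{2,4,6\}\cup J\cup\{h\}.\]
We first describe a diagram without its crossing data.

In the rectangle $\Delta$, take the arcs of $T$, with three parallel copies of $H$ and three of $H'$. Add $h-6$ horizontal strands near the bottom. Label the $h$ strands that run from left to right by $1,\dots,h$, so that the copies of $H$ have the labels in $I$ and the copies of $H'$ have the labels in $J$. Replace the single dip of $L$ across the copies of $H'$ by a \emph{zigzag} of $M$ consecutive dips in the range $2\le x\le3$. Do the same for the dip of $R$ across the copies of $H$ in the range $-3\le x\le-2$.

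Glue a second rectangle $\Gamma$ to $\Delta$ along both vertical sides to form an annulus. In $\Gamma$, draw embedded arcs in general position:
\begin{enumerate}
\item[(i)] from the bottom side of $\Gamma$ to the start of strand $h$;
\item[(ii)] from the end of strand $m$ to the start of strand $m-1$, for each $2\le m\le h$;
\item[(iii)] from the end of strand $1$ to the start of $R$;
\item[(iv)] from the end of $R$ to the start of $L$;
\item[(v)] from the end of $L$ to the top side of $\Gamma$.
\end{enumerate}
Draw (iv) and (v) along the top of $\Gamma$, so that they cross nothing. Let (i) and (iii) cross exactly $2M$ times, in a small twist region that no other arc enters. The rest of the drawing in $\Gamma$ is fixed independently of $M$. Collapsing each boundary circle of the annulus to a pole gives an immersed arc in $S^2$.

In the strip, let the lifted rectangles be $\dots,\Delta_0,\Gamma_0,\Delta_1,\dots$ from left to right. Number the lifts so that strand $m$ in $\Delta_0$ belongs to $k_m$. Then in $\Delta_0$ the arc $L$ belongs to $k_0$ and the arc $R$ belongs to $k_1$. In $\Gamma_0$, arc (i) belongs to $k_{h+1}$, and arcs (iii), (iv) and (v) belong to $k_1$. No lift crosses itself, so no crossing has difference $0$. The crossings in the two zigzags and the twist region have differences in $\Lambda$, with $2M$ crossings for each element of $\Lambda$. The number of other crossings does not depend on $M$.

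Now let $R$ pass over $L$ at their four crossings, which have difference $1$. Make every other crossing negative if its difference lies in $I$, and positive otherwise. Call this diagram $\D_*$ and its knotoid $k$.

The crossings between copies of $H$ and $H'$ have difference at least $9$, so they are positive, and $H$ passes over $H'$. Hence Lemma \ref{layers} applies in $\Delta$ and gives $h(k)\le h$. The crossings of difference $h$ are those of the twist region, and they are positive and have index $h$. So every diagram of $k$ has a crossing of index $h$, and $h(k)=h$ by Lemma \ref{cut}.

\subsection{Minimal-crossing diagrams}

\begin{proof}[Proof of Theorem \ref{knotoid}]
We show that for large $M$, no diagram $\D$ of $k$ has both $c(\D)\le c(\D_*)$ and $h(\D)=h$. Suppose that $\D$ is such a diagram, and let $\alpha_0$ be as in Lemma \ref{cut}. The constants in the $O$-notation below are independent of $M$ and $\D$.

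Call a crossing of difference $d\ge1$ \emph{wrong} if it is positive and $d\in I$, or negative and $d\notin I$. Let $s_d$ be the sum of the signs of the crossings of difference $d$. It is an invariant, and from $\D_*$ we see that $s_d\le0$ for $d\in I$ and $s_d\ge0$ otherwise. A diagram of $k$ with $W$ wrong crossings therefore has at least $\sum_{d\ge1}|s_d|+2W$ crossings. For $\D_*$ this is an equality, with $W=2$. Hence $\D$ has at most two wrong crossings.

It follows that in both $\D_*$ and $\D$, the set $a/b$ consists of $M+O(1)$ crossings, all but $O(1)$ of them positive, if $|a-b|\in\Lambda$. It consists of $O(1)$ crossings otherwise.

For $(i,j)=(7,16)$, $(5,18)$ and $(3,22)$, the sets $\{i,\,j-i,\,j-1\}$ are
\[\{7,9,15\},\qquad\{5,13,17\},\qquad\{3,19,21\}.\]
These are disjoint, so we can fix one pair $(i,j)$ for which $\D$ has no wrong crossing of difference $i$, $j-i$ or $j-1$. Then in $\D$ all crossings in $i/0$ are negative, and all crossings in $i/j$ and $1/j$ are positive. Note that $j$, $i-1$ and $h$ lie in $\Lambda$, whereas $i$, $j-i$, $j-1$ and $h+1-i$ do not.

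Let $u$ be the number of crossings in $i/j$ that lie to the left of $\Delta_0$ in $\D_*$. Let $v$ be the number that lie to the left of $\alpha_0$ in $\D$. Both are $O(1)$.

\begin{claim}\label{lower}
For large $M$, we have $v\ge u+1$.
\end{claim}

\begin{proof}
In either diagram,
\[\mu(i,0,j)=\sum_{c\in0/j}\sgn(c)\bigl(\lambda_i(c_j)-\lambda_i(c_0)\bigr)+O(1),\]
and each summand is $O(1)$. In $\D_*$, consider the $M$ crossings $c\in0/j$ in the zigzag of $L$ in $\Delta_0$. Along $k_j$, they come just after the crossing of $k_i$ over $k_j$ at the center of $\Delta_0$, so $\lambda_i(c_j)=u+1$. From this zigzag onward $k_0$ does not meet $k_i$, so $\lambda_i(c_0)=\ell(i,0)$. Thus
\[\mu(i,0,j)=M\bigl(u+1-\ell(i,0)\bigr)+O(1).\]
In $\D$, every $c\in0/j$ lies to the left of $\alpha_0$, and so does the part of $k_j$ before $c$. Hence $\lambda_i(c_j)\le v$. Since all crossings in $i/0$ are negative, $\lambda_i(c_0)\ge\ell(i,0)$. Thus
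\[\mu(i,0,j)\le M\bigl(v-\ell(i,0)\bigr)+O(1),\]
and the claim follows from Lemma \ref{milnor}.
\end{proof}

\begin{claim}\label{right}
In $\D$, all but $O(1)$ of the crossings in $i/1$ lie to the right of $\alpha_0$.
\end{claim}

\begin{proof}
The lifts $k_i$ and $k_{h+1}$ cross $O(1)$ times, so in either diagram
\[-\bar\mu(h+1,1,i)=\sum_{c\in i/1}\sgn(c)\,\bar\lambda_{h+1}(c_1)+O(M).\]
In $\D_*$, the lift $k_1$ passes through the twist region in $\Gamma_0$ before it reaches the zigzag of $R$ in $\Delta_0$. So the sum equals $M^2+O(M)$. By Lemma \ref{milnor}, the same holds in $\D$.

In $\D$, each summand is at most $M+O(1)$. It is zero if $c$ lies to the left of $\alpha_0$, because then the part of $k_1$ before $c$ does not meet $k_{h+1}$. Hence at least $M-O(1)$ of the crossings lie to the right of $\alpha_0$.
\end{proof}

\begin{claim}\label{upper}
For large $M$, we have $v\le u$.
\end{claim}

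\begin{proof}
In either diagram,
\[\bar\mu(j,1,i)=\sum_{c\in i/1}\sgn(c)\bigl(\bar\lambda_j(c_i)-\bar\lambda_j(c_1)\bigr)+O(1),\]
and each summand is $O(1)$. In $\D_*$, consider the $M$ crossings $c\in i/1$ in the zigzag of $R$ in $\Delta_0$. Along $k_i$, they come before the center of $\Delta_0$, so $\bar\lambda_j(c_i)=u$. From this zigzag onward, $k_1$ meets only $k_0$, $k_2$, the lifts $k_{i'}$ with $i'\in I$, and the lifts $k_{j'+1}$ with $j'\in J$. None of these is $k_j$, so $\bar\lambda_j(c_1)=\ell(1,j)$. Thus
\[\bar\mu(j,1,i)=M\bigl(u-\ell(1,j)\bigr)+O(1).\]
In $\D$, if $c\in i/1$ lies to the right of $\alpha_0$, then $\bar\lambda_j(c_i)\ge v$. Since all crossings in $1/j$ are positive, $\bar\lambda_j(c_1)\le\ell(1,j)$. By Claim \ref{right},
\[\bar\mu(j,1,i)\ge M\bigl(v-\ell(1,j)\bigr)-O(1),\]
and the claim follows from Lemma \ref{milnor}.
\end{proof}

Claims \ref{lower} and \ref{upper} contradict each other. Every minimal-crossing diagram has at most $c(\D_*)$ crossings, so none of them has height $h$.
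\end{proof}

\section{Realizing Several Heights at Once}\label{simultaneous}

By Corollary \ref{maincor}, a minimal-crossing diagram realizes all of the zero heights together. For positive heights there may be no such diagram at all, however many crossings we allow.

\begin{theorem}\label{nosim}
There is a classical generalized knotoid $\kappa$ with seven poles $Z,P_1,\dots,P_6$ such that $h_\kappa(P_m,P_{m+3})=4$ for $m=1,2,3$, but no diagram of $\kappa$ realizes all three of these heights.
\end{theorem}

\begin{proof}
Indices are taken modulo $6$. Mark six disjoint intervals in order around the boundary of a disk $\Delta$, and let $F_m$ be an arc with both ends in the $m$th interval. Let $F_1,F_3,F_5$ run as three thin fingers along the legs of a tripod, with their tips clasped at its center so that their pairwise linking numbers are nonzero. Arrange $F_2,F_4,F_6$ in the same way along a second tripod, passing under the first wherever they meet. Close up as in Section \ref{closing}, and place an isolated pole $P_m$ in the sector between $F_{m-1}$ and $F_m$. Call this diagram $\D_*$ and its generalized knotoid $\kappa$.

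The poles $P_m$ and $P_{m+3}$ divide the indices into two \emph{sides}, $\{m,m+1,m+2\}$ and $\{m+3,m+4,m+5\}$. Each tripod has one leg on one side and two on the other. So Lemma \ref{layers} gives $h_\kappa(P_m,P_{m+3})\le4$.

Let $X$ be the complement in $S^2$ of the poles $P_m$ and a small open disk around $Z$, and let $\tilde X$ be its universal cover. Lift $\Delta$ to $\tilde X$, and lift the six constituents of $\D_*$ along with it. Now let $\D$ be any diagram of $\kappa$. Lifting a sequence of moves from $\D_*$ to $\D$ gives lifts $\tilde F_1,\dots,\tilde F_6$ of the constituents of $\D$, with the same endpoints on $\partial\tilde X$ as before. The lifted moves preserve linking numbers, so $\tilde F_a$ crosses $\tilde F_b$ whenever $a\ne b$ have the same parity.

\begin{claim}\label{meets}
Let $\alpha$ be a shortcut in $\D$ from $P_m$ to $P_{m+3}$. If $a$ and $b$ are on opposite sides and $\tilde F_a$ crosses $\tilde F_b$, then $\alpha$ meets $F_a\cup F_b$.
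\end{claim}

\begin{proof}
Choose a path in $\tilde F_a\cup\tilde F_b$ from an end of $\tilde F_a$ to an end of $\tilde F_b$. Since $\tilde X$ is simply connected, its projection is homotopic in $X$, relative to its ends, to a path that crosses $\Delta$ once from the $a$th interval to the $b$th. Extending it to $Z$ at both ends gives a loop in $F_a\cup F_b$ that separates $P_m$ from $P_{m+3}$ modulo $2$.
\end{proof}

Let $n_a$ be the number of times that such a shortcut $\alpha$ meets $F_a$. It is even, because the loop $F_a$ is null-homologous in $S^2\setminus\{P_m,P_{m+3}\}$. By Claim \ref{meets}, each of
\[n_{m+1}+n_{m+3},\qquad n_{m+1}+n_{m+5},\qquad n_{m+4}+n_m,\qquad n_{m+4}+n_{m+2}\]
is at least $2$. Hence $\sum_an_a\ge4$, and equality forces $n_m=n_{m+2}=n_{m+3}=n_{m+5}=0$. This shows that the height is $4$. Applying Claim \ref{meets} again, we see that if $\D$ realizes this height, then $\tilde F_m\cup\tilde F_{m+2}$ is disjoint from $\tilde F_{m+3}\cup\tilde F_{m+5}$.

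Suppose that $\D$ realizes all three heights. Then $\tilde F_4$ misses $\tilde F_1$ and $\tilde F_3$ (from $m=1$), while $\tilde F_2$ misses $\tilde F_1$ (from $m=2$) and $\tilde F_3$ (from $m=3$). Now $\tilde F_1\cup\tilde F_3$ contains a path from an end of $\tilde F_1$ to an end of $\tilde F_3$, and $\tilde F_2\cup\tilde F_4$ contains a path from an end of $\tilde F_2$ to an end of $\tilde F_4$. These paths are disjoint. But they are homotopic in $\tilde X$, relative to their ends on $\partial\tilde X$, to two paths through the lift of $\Delta$ that cross exactly once. This is a contradiction.
\end{proof}

The problem in \cite{Adams} of deciding which matrices occur as height spectra is not addressed here. Our results also leave the following questions open.

\begin{question}
Does every minimal-crossing diagram of a generalized knotoid realize each height that equals $1$, $2$ or $3$? For knotoidal graphs, Corollary \ref{maincor} and Proposition \ref{graphs} leave only height $1$ undecided.
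\end{question}

\begin{question}
What is the least height of a spherical knotoid for which the conclusion of Theorem \ref{knotoid} holds? We have not tried to optimize the number $29$.
\end{question}

\begin{question}
Is there a constant $C$ such that $h_\D(A,B)\le C\,h_\kappa(A,B)$ for every minimal-crossing diagram $\D$ of every generalized knotoid $\kappa$? Theorem \ref{counter} shows that no additive constant can serve in its place.
\end{question}

\end{document}
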